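\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{problem}[definition]{Problem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title[The nonlinear CMB inverse problem]{On the nonlinear inverse problem of finding singularities of spacetime from the Cosmic Microwave Background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse problems, Cosmic Microwave Background, light ray transform, paralinearization, cosmic strings}

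\begin{document}

\begin{abstract}
We show that the exact redshift of the Cosmic Microwave Background radiation detects singularities of an unknown Lorentzian metric that move slower than light. No linearization or smallness is assumed. If the curvature is in $C^\rho\cap H^s$, then at visible covectors the microlocal Sobolev order of the redshift exceeds that of the Weyl tensor by exactly $3/2$, as long as the latter is below $s+\rho$. At this threshold the nonlinearity can create singularities that the metric does not have. We also give an exact formula for the deficit angle of a curved cosmic string of zero width.
\end{abstract}

\maketitle

\section{Introduction}

We study what measurements of the Cosmic Microwave Background (CMB) radiation reveal about the singularities of an unknown spacetime. Such singularities are expected at topological defects, for instance along cosmic strings. The measured quantity is the redshift of the CMB photons. It depends nonlinearly on the metric, since the metric also determines the paths of the photons.

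Lassas, Oksanen, Stefanov and Uhlmann \cite{LOSU18} posed this inverse problem for $C^2$ metrics and analyzed its linearization at a Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) spacetime. They proved that the linearized data recover singularities moving slower than light, under a visibility condition, and lose those moving faster. This does not settle the question for the true data. A singular metric has a singular geodesic flow, and the error of linearization, however small in size, could be more singular than the signal.

In the present paper we treat the nonlinear problem. The metric is arbitrary, apart from having H\"older continuous curvature, and the set of observers can be arbitrarily small. Nothing is assumed about the shape of the singular set, and caustics are allowed. We show that a visible singularity of the Weyl tensor appears in the redshift at an explicit covector, with a gain of exactly $3/2$ derivatives. For curvature in $C^\rho\cap H^s$ this holds up to the order $s+\rho$, so it includes the strongest singularities present. We also show, for $s=\rho$, that this limit is optimal: two singular regions on the same rays can produce a ghost singularity between them.

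The linear theory has developed considerably since \cite{LOSU18}. The light ray transform on smooth Lorentzian manifolds was analyzed in \cite{LOSU20}, and near the light cone in \cite{W18,W21}. Perturbations that solve wave equations were recovered in \cite{VW,W25}, and the instability of the transform was quantified in \cite{BMO}. The X-ray transform of a known non-smooth Riemannian metric was studied microlocally in \cite{IKL,KMS}. On the nonlinear side, \cite{S24} proves rigidity results for stationary metrics, and \cite{ES} treats general Hamiltonians up to canonical transformations. Recovery of singularities from nonlinear data is well known for potentials, see e.g.\ \cite{GU}, where the rays are known in advance. We are not aware of an earlier result of this kind for the rays of an unknown metric.

To analyze the frequency $\lambda$, we linearize at the unknown metric itself, smoothed at the frequency $\lambda^{1-\eps}$. This is Bony's idea of paralinearization \cite{Bony}, and the threshold is analogous to those of Bony and Rauch \cite{Rauch} for nonlinear waves. To reach the sharp threshold, and to allow small $\rho$, we need the light ray transform to gain almost half a derivative at all covectors, including the lightlike ones. For smooth metrics see \cite{W21}, and compare the velocity averaging lemmas of \cite{GLPS}. We prove this gain using only two derivatives of the metric, by an induction on scales. The ellipticity of the normal operator modulo gauge is adapted from \cite{LOSU18}.

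Let us also say what is not done. We do not prove that the redshift determines the metric, and we do not recover lightlike singularities. The main theorem does not cover defects with unbounded or discontinuous curvature. Among these we treat strings of zero width, by a separate argument. It gives a curved version of the Kaiser-Stebbins effect \cite{KS}, and uses the description of geodesics near an edge that appears in \cite{MVW}.

Sections 2 and 3 contain the notations and the formulation of the problem, and the results are stated in Section 4. Section 5 proves the smoothing estimate, and Section 6 reduces the redshift to a light ray transform. Section 7 relates the gauge invariance to the Weyl tensor. Sections 8 and 9 contain the microlocal analysis and the proof of the main theorem. Ghost singularities are constructed in Section 10, and strings of zero width are treated in Section 11.

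\section{Notations}

Points of spacetime are denoted by $x=(t,y)\in\R^{1+3}$, and covectors by $\eta=(\eta_0,\eta')$. Points of $T^*\R^3\setminus0$ are denoted by $z=(y,\xi)$, and covectors at $z$ by $\zeta=(a,b)=a\cdot dy+b\cdot d\xi$. The Euclidean projection onto $\xi^\perp$ is $\Pi$, and $\{u,v\}=u_\xi\cdot v_y-u_y\cdot v_\xi$. We write $\|\cdot\|$ for $L^2$ norms and $\odot$ for the symmetric product. The Weyl tensor $W=W(g)$ has one index raised, so that it is conformally invariant.

We measure the strength of a singularity as follows.

\begin{definition}
The order $\ord(u;x,\eta)$ of a distribution $u$ at $(x,\eta)$, $\eta\ne0$, is the supremum of those $\sigma$ for which there are $\psi\in C_0^\infty$ with $\psi(x)\neq0$ and an open cone $\Gamma\ni\eta$ such that $\langle\cdot\rangle^\sigma\widehat{\psi u}\in L^2(\Gamma)$. For a tensor we take the minimum over its components.
\end{definition}

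The order is lower semicontinuous, and $\WF(u)$ is the closure of the set where it is finite.

\section{Formulation of the nonlinear problem}

\subsection{The redshift}

Let $g$ be a Lorentzian metric on $\R^{1+3}$ for which $dt$ is timelike. The photons are emitted on $\Sigma=\{t=0\}$, and they are measured by a smooth field of observers on $\{1\}\times\UU$, where $\UU\subset\R^3$ is open. Except in Theorem \ref{th_string}, we assume that
\begin{equation}\label{reg}
g\in C^{2+\rho}_{loc}\cap H^{2+s}_{loc},\qquad 0<\rho\le2,\quad s\ge0,
\end{equation}
and that $g$ is smooth near $t=0$ and $t=1$. Note that the H\"older condition implies the Sobolev condition for every $s<\rho$. The main theorem involves only a neighborhood of one ray, so it applies also on a manifold with a time function.

The future pointing null covectors are $p=(-h(x,\xi),\xi)$. Here $h$ is a smooth function of $g(x)$ and $\xi\neq0$, homogeneous of degree one in $\xi$, and $h_{\xi\xi}$ is positive definite on $\xi^\perp$. The corresponding vector is $p^0\theta$, where $\theta=(1,h_\xi)$ and $p^0>0$. Parametrized by $t$, the light rays and their momenta are the integral curves of
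\[
X=\p_t+\{h,\cdot\}.
\]
The flow $\Phi_{t',t}$ from time $t$ to time $t'$ is $C^1$ and symplectic.

Let $F_0(z)$ be the energy of the photon $z$ on $\Sigma$, relative to the unit normal. Then $F(t,z)=F_0(\Phi_{0,t}z)$ solves $XF=0$. If $E(z)$ is the energy measured by the observer, which is smooth and positive, then the redshift is
\[
R(z)=F(1,z)/E(z)-1,\qquad z\in T^*\UU\setminus0.
\]
This is the data considered in \cite[Section 3.1]{LOSU18}. It is defined on the open set of those $z$ whose ray extends back to $\Sigma$, and we call these rays observed.

\subsection{Sources and visibility}

Let $\gamma$ be the observed ray given by $z$, and let $\zeta\ne0$ be a covector at $z$. Its transport $\zeta(t)=(d\Phi_{1,t})^T\zeta=(a(t),b(t))$ along the ray solves the Jacobi equations
\begin{equation}\label{jacobi}
\dot a=-h_{y\xi}a+h_{yy}b,\qquad \dot b=-h_{\xi\xi}a+h_{\xi y}b.
\end{equation}

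\begin{definition}
A covector $(x,\eta)$ is a source of $(z,\zeta)$ if, for some $t\in[0,1]$,
\[
x=\gamma(t),\qquad \eta(\theta)=0,\qquad \zeta(t)=(\eta',0).
\]
\end{definition}

If $\zeta$ is a multiple of $\xi\cdot dy$, then $b=0$, and there is a lightlike source at each point of $\gamma$. Otherwise $\Pi a\ne0$ at each zero of $b$. In this case the sources are spacelike and finite in number, and any two of them lie at conjugate points. Conversely, each $\eta\neq0$ at a point of $\gamma$ with $\eta(\theta)=0$ is a source of exactly one $(z,\zeta)$.

We will use the condition
\begin{equation}\label{moving}
a\cdot F_\xi-b\cdot F_y\ne0\qquad\text{at }(1,z),
\end{equation}
which involves only the data. As the flow is symplectic, it is equivalent to $\eta'\cdot F_\xi\ne0$ at a source. In an FLRW spacetime this reads $\eta_0\neq0$, that is, the singularity is not at rest relative to the CMB. Some such condition is necessary, since the redshift vanishes for every metric $-dt^2+g'(y,dy)$ with observers $\p_t$.

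\begin{definition}
A spacelike covector $(x,\eta)$ is visible at $(z,\zeta)$ if it is the only source of $(z,\zeta)$ and \eqref{moving} holds.
\end{definition}

\begin{problem}[Nonlinear microlocal CMB inverse problem]
Given $R$, determine the order of $W$ at the visible covectors.
\end{problem}

\section{Statement of the results}

Our main theorem solves this problem up to the order $s+\rho$.

\begin{theorem}\label{th_main}
Let $g$ satisfy \eqref{reg}, let $z$ give an observed ray, and let $\zeta\ne0$. Let $m$ be the minimum of $\ord(W;x,\eta)$ over the sources $(x,\eta)$ of $(z,\zeta)$, with $m=\infty$ if there are none. Then
\begin{equation}\label{main_ineq}
\ord(R;z,\zeta)\ge\min(m,s+\rho)+3/2.
\end{equation}
Suppose further that $m<s+\rho$, that the minimum is attained at exactly one source, that this source is spacelike, and that \eqref{moving} holds. Then
\[
\ord(R;z,\zeta)=m+3/2.
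\]
\end{theorem}

Thus conjugate points can hide a singularity only when they carry singularities of exactly the same order. The following special case is the nonlinear counterpart of the main result of \cite{LOSU18}.

\begin{corollary}\label{cor_visible}
If $(x,\eta)$ is visible at $(z,\zeta)$, then
\[
\min\big(\ord(R;z,\zeta)-3/2,\ s+\rho\big)=\min\big(\ord(W;x,\eta),\ s+\rho\big).
\]
If $\WF(W)$ contains only timelike covectors, then $R$ has order at least $s+\rho+3/2$ everywhere.
\end{corollary}

The proof uses only that $F_0$ is smooth. The emitted temperature may therefore be an unknown smooth positive function of position and direction. We may also take the coordinate functions as $F_0$. Then \eqref{moving} holds for at least one of them, so the theorem applies to the scattering relation $\Phi_{0,1}$ without this condition.

The position of a source depends on the unknown metric, but only through \eqref{jacobi}. Suppose, for example, that $g$ is conformal to a metric within $\delta$ of the Minkowski metric in $C^2$, and normalize $|\xi|=|\zeta|=1$. Then $b(t)=b(1)+(1-t)\Pi a(1)+O(\delta)$. Hence backprojection along straight lines locates the sources up to $O(\delta/|\Pi a(1)|)$.

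When all the singularities are visible, the theorem can be iterated to infinite order. We state this for scalar perturbations in the Newtonian gauge, which are conformal to the metrics below.

\begin{corollary}\label{cor_smooth}
Let $g=-u\,dt^2+dy^2$, where $0<u\in C^{2+\rho}$ and $u=1$ outside a compact subset of $\{0<t<1\}$. Suppose that every element of $\WF(u)$ is visible. If $R$ is smooth, then $u$ is smooth.
\end{corollary}

In general the threshold cannot be raised.

\begin{theorem}\label{th_ghost}
For each $\rho\in(0,2]$ there is a metric satisfying \eqref{reg} with $s=\rho$, arbitrarily close to the Minkowski metric in $C^{2+\rho}$, with the following property. There is a covector $(x,\eta)$, visible at some $(z,\zeta)$, such that the metric is flat near $x$ and $\ord(R;z,\zeta)=2\rho+3/2$.
\end{theorem}

Finally, we consider a string of zero width. Suppose that $g$ is smooth outside a closed two-dimensional set $S$, and that near $w_0\in S$ there are polar coordinates $(w,r,\varphi)\in\R^2\times[0,r_0)\times\R/2\pi\mathbb Z$ in which $S=\{r=0\}$ and
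\begin{equation}\label{cone}
g=g_S(w,dw)+dr^2+\beta^2r^2d\varphi^2+rQ,\qquad 2/3<\beta<1.
\end{equation}
Here $g_S$ is Lorentzian, and $Q$ is any quadratic form in $dw,dr,r\,d\varphi$ with coefficients smooth up to $r=0$. The deficit angle is $2\pi(1-\beta)$.

Fix a future pointing timelike covector $\varpi_0$ of $g_S$ at $w_0$. We will see that, for each $\varphi$, one ray leaves $w_0$ in the direction $\varphi$ with tangential momentum $\varpi_0$, and one such ray arrives from that direction. Assume that the outgoing rays reach the observers and the incoming rays come from $\Sigma$, in both cases without meeting $S$ again. Let $z(\varphi)\in T^*\UU$ correspond to the outgoing ray, and let $G(\varphi)$ be the emitted energy of the incoming one.

\begin{theorem}\label{th_string}
The curve $z(\cdot)$ is a closed characteristic of a smooth hypersurface $Z\subset T^*\UU$. Near this curve $F(1,\cdot)$ is smooth outside $Z$, and its limits at $z(\varphi)$ from the two sides are
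\[
F_\pm(\varphi)=G(\varphi\pm\pi/\beta).
\]
Suppose that $G$ has a single maximum point, and that $G'$ and $F_+-F_-$ have finitely many zeros. Then the redshift determines $\beta$. Namely, there is a unique orientation preserving homeomorphism $T$ of the curve with $F_+=F_-\circ T$, and its rotation number is $\pm(1/\beta-1)$ modulo $1$.
\end{theorem}

\section{A smoothing estimate for non-smooth metrics}

In Sections 5--9 we fix an observed ray $\gamma$. Outside a thin tube around $\gamma$ we interpolate the lapse, the shift and the spatial metric with those of the Minkowski metric $g_M$. We may thus assume that $g-g_M$ has compact support and that the singular support of $g$ lies in $0<t<1$. We also cut off $F_0$ so that $F_0\in C_0^\infty(T^*\R^3\setminus0)$. Neither change affects $F$ near the ray.

Since $|\xi|$ changes by a bounded factor along rays, all functions may be cut off to an annulus in $\xi$. For such functions we write $|f|_\sigma$ for the norm in $H^N(\R^3_\xi;H^\sigma(\R^4_x))$.

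\begin{proposition}\label{prop_smoothing}
For each $\eps>0$ there is $N$ such that the solution of $Xu=Af$, $u|_{t=0}=0$, satisfies
\[
\sup_{0\le t\le1}\|u(t)\|\le C\big(\|A\|_{L^\infty}+\|XA\|_{L^\infty}\big)\,|f|_{-1/2+\eps}.
\]
The constant $C$ is uniform for metrics that are $C^2$ close to $g$.
\end{proposition}

\begin{proof}
The flow preserves the Lebesgue measure. If $Xu'=f$, then $X(u-Au')=-(XA)u'$, so we may take $A=1$. By density we may take $f$ smooth. In Steps 1--3 we assume that $f$ has spatial frequency $|\eta'|\approx\Lambda\geq1$, and we prove
\begin{equation}\label{dyadic}
\sup_t\|u(t)\|\lesssim\Lambda^{-1/2+2\eps}\|f\|_{H^N_\xi L^2_x}.
\end{equation}
The frequencies $|\eta'|\lesssim1$ satisfy this trivially.

\emph{Step 1: commutators.} Let $\VV=\p_\xi$, $\HH=\Pi\p_y$ and $B=h_{\xi\xi}$. We have pointwise
\begin{equation}\label{comm}
\begin{aligned}
X\VV u&=\VV Xu-B\HH u+O(|\VV u|),\\
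X\HH u&=\HH Xu+O(|\HH u|+|\VV u|).
\end{aligned}
\end{equation}
The first formula follows from $B\xi=0$. For the second, let $e(\xi)\perp\xi$. The coefficient of $\p_y$ in $[e\cdot\p_y,X]$ is $(e\cdot\p_y)h_\xi+(h_y\cdot\p_\xi)e$. By Euler's identity its product with $\xi$ is $e\cdot h_y-e\cdot h_y=0$.

\emph{Step 2: angular decomposition.} We use a dyadic partition of unity in $|\Pi\eta'|$. It splits $f$ into a piece with $|\Pi\eta'|\lesssim\Lambda^{1/2}$, and $O(\log\Lambda)$ pieces $f_\omega$ with $|\Pi\eta'|\approx\omega$, where $\Lambda^{1/2}\le\omega\lesssim\Lambda$. For fixed $\eta'$, the set of $\xi$ with $|\Pi\eta'|\lesssim\omega$ has measure $O(\omega^2/\Lambda^2)$. By Plancherel's theorem and the Sobolev embedding in $\xi$, the first piece has $L^2$ norm $O(\Lambda^{-1/2}\|f\|_{H^2_\xi L^2_x})$. This gives \eqref{dyadic} for it.

Now fix $\omega$ and put $\tau_0=\Lambda/\omega^2$. Then $\Lambda^{-1}\lesssim\tau_0\le1$ and $\omega\tau_0\gtrsim1$. Let $\mathcal F_j$ be the finite set of functions obtained from $f_\omega$ by at most $j$ applications of the operators
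\[
(\omega\tau_0)^{-1}\VV_i,\qquad \omega^{-1}\HH_i,\qquad \omega\HH_i\Big(\sum_l\HH_l^2\Big)^{-1}.
\]
A derivative in $\xi$ of the multipliers involved costs a factor $\Lambda/\omega=\omega\tau_0$. Hence, if $N\ge j+2$, every $\phi\in\mathcal F_j$ satisfies
\[
\|\phi(t)\|\lesssim d(t):=(\omega/\Lambda)\|f(t)\|_{H^N_\xi L^2_y}.
\]
For an interval $I\subset[0,1]$, write $d_I=\|d\|_{L^2(I)}$, and let $u_I$ solve $Xu_I=1_I\phi$ with zero initial value. Let $M_j(\tau)$ be the best constant in
\[
\sup_t\|u_I(t)\|\le M_j(\tau)\,d_I,\qquad \phi\in\mathcal F_j,\quad |I|\le\tau.
\]
By the Cauchy-Schwarz inequality, $M_j(\tau_0)\lesssim\tau_0^{1/2}$.

\emph{Step 3: induction on scales.} We claim that for integers $K\ge2$,
\begin{equation}\label{induction}
M_j(K\tau)^2\lesssim(\log K)\,M_{j+2}(\tau)^2,\qquad \tau_0\le\tau\le K^{-2}.
\end{equation}
Write $M=M_{j+2}(\tau)$. Let $|I|\le\tau$, and let $t_I$ be the right endpoint of $I$. If $\phi\in\mathcal F_{j+1}$, then the solutions with right-hand sides $1_I\HH\phi$ and $1_I\VV\phi$ have norms $O(\omega Md_I)$ and $O(\omega\tau_0Md_I)$, respectively. Therefore \eqref{comm} and Gr\"onwall's inequality give
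\begin{equation}\label{HV}
\|\HH u_I(t)\|\lesssim\omega Md_I,\qquad \|\VV u_I(t)\|\lesssim\omega(\tau+|t-t_I|)Md_I.
\end{equation}

Let $\phi\in\mathcal F_j$, and let $J$ be a later interval with $|J|\le\tau$ and $\Delta=t_J-t_I\ge\tau$. We apply $X$ to $\VV u_I+(t-t_I)B\HH u_I$ on $[t_I,t_J]$. The terms $\pm B\HH u_I$ cancel, and $XB$ is bounded. Thus \eqref{comm} and \eqref{HV} give, at time $t_J$,
\begin{equation}\label{twist}
\HH u_I=-\Delta^{-1}B^{\dagger}\VV u_I+O_{L^2}\big(\omega(\tau/\Delta+\Delta)Md_I\big).
\end{equation}
Here $B^\dagger$ is the inverse of $B$ on $\xi^\perp$, extended by zero. It is smooth in $\xi$.

Next, write $\phi=\omega^{-1}\sum\HH_i\phi_i$ with $\phi_i\in\mathcal F_{j+1}$, and let $v=(v_i)$ solve $Xv_i=1_J\phi_i$ with zero initial value. Applying \eqref{comm} and \eqref{HV} to $v$, we find at time $t_J$ that
\[
u_J=\omega^{-1}\HH\cdot v+O_{L^2}(\tau Md_J),\qquad
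\|v\|\lesssim Md_J,\qquad \|\VV v\|\lesssim\omega\tau Md_J.
\]
In the inner product $(u_I,u_J)$ at time $t_J$, we move $\HH$ onto $u_I$, insert \eqref{twist}, and move $\VV$ onto $B^\dagger v$. Since $\omega\tau\gtrsim1$, we obtain
\[
|(u_I,u_J)|\lesssim\Big(\tau+\frac\tau\Delta+\Delta+\frac{1+\omega\tau}{\omega\Delta}\Big)M^2d_Id_J
\lesssim\Big(\frac\tau\Delta+\Delta\Big)M^2d_Id_J.
\]
This inner product is constant after $t_J$.

Now divide an interval of length at most $K\tau$ into at most $K$ consecutive pieces of length $\tau$, the last one possibly shorter. We use the above bound for non-adjacent pieces and the Cauchy-Schwarz inequality for the others. Schur's test gives the factor $\log K+K^2\tau$, which proves \eqref{induction}.

Take $K\approx\Lambda^\eps$ and iterate \eqref{induction}, starting from $\tau_0$, until $\tau>K^{-2}$. This takes $O(1/\eps)$ steps, which fixes $N$. Covering $[0,1]$ by $O(K^2)$ intervals of the final length, we get
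\[
M_0(1)\lesssim K(\log K)^{O(1/\eps)}\tau_0^{1/2}.
\]
As $\tau_0^{1/2}\omega/\Lambda=\Lambda^{-1/2}$, summation over $\omega$ gives \eqref{dyadic}.

\emph{Step 4: time frequencies.} We sum over $\Lambda$ and rename $\eps$. This proves the proposition, for any $A$, with the norm of $H^N_\xi L^2_tH_y^{-1/2+\eps}$ on the right. That suffices for the part of $f$ with $|\eta_0|\le1+|\eta'|$. The remaining part has the form
\[
\p_tf'=Xf'-h_\xi\cdot\p_yf'+h_y\cdot\p_\xi f',\qquad |f'|_{1/2+\eps}\lesssim|f|_{-1/2+\eps}.
\]
The first term is controlled by the trace theorem, and the last is bounded in $L^2$. For the middle term we use the estimate just proved, with $A=h_\xi$, since $\p_yf'\in H^N_\xi L^2_tH_y^{-1/2+\eps}$.
\end{proof}

\section{Reduction to a light ray transform}

Let $\psi\in C_0^\infty(\R^4)$ equal one near the origin. For large $\mu$, define
\[
g_\mu=g_M+\psi(D/\mu)(g-g_M),\qquad k_\mu=g-g_\mu.
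\]
By \eqref{reg} we have $|\p^\alpha g_\mu|\lesssim\mu^{(|\alpha|-2)_+}$ for all $\alpha$, and
\begin{equation}\label{k_mu}
|\p^\alpha k_\mu|\lesssim\mu^{|\alpha|-2-\rho}\quad(|\alpha|\le2),\qquad
\|k_\mu\|_{H^\sigma}\lesssim\mu^{\sigma-2-s}\quad(0\le\sigma\le2).
\end{equation}
We mark the objects associated with $g_\mu$ by $\mu$, and keep the same initial value $F_0$. Differentiating Hamilton's equations and using Gr\"onwall's inequality, we obtain
\begin{equation}\label{flow}
|\p^\alpha\Phi^\mu|+|\p^\alpha F_\mu|\lesssim\mu^{|\alpha|-1},\qquad|\alpha|\ge1.
\end{equation}
Moreover, $\Phi^\mu\to\Phi$ and $F_\mu\to F$ in $C^1$.

Let $\kappa\in C_0^\infty(0,1)$, regarded as a function of $t$, equal one near the singular support of $g$. The light ray transform of a symmetric 2-tensor $k$ is
\[
L_\mu k(z)=-\frac12\int_0^1\kappa\,p^0\,k(\theta,\theta)\,dt,
\]
where the integrand is evaluated along the ray $\Phi^\mu_{t,1}z$ of $g_\mu$.

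\begin{proposition}\label{prop_para}
For every $\eps>0$,
\[
F(1)=F_\mu(1)+\{F_\mu(1),L_\mu k_\mu\}+O_{L^2}(\mu^{-s-\rho-3/2+\eps}).
\]
\end{proposition}

\begin{proof}
Let $f=h-h_\mu$ and $u=F-F_\mu$. The function $f$ is $k_\mu$ times a factor that is bounded in $C^2$ together with its $\xi$-derivatives. Hence
\[
|f|_\sigma\lesssim\mu^{\sigma-2-s}\quad(0\le\sigma\le2),\qquad |\nabla f|\lesssim\mu^{-1-\rho}.
\]
We have $Xu=-\{f,F_\mu\}$. If $\p$ is a derivative in $z$, then
\[
X\p u=-\{\p h,u\}-\{\p f,F_\mu\}-\{f,\p F_\mu\}.
\]
The first term is $O(|\nabla u|)$. To the other two we apply Proposition \ref{prop_smoothing}, with $A=\nabla F_\mu$ and $A=\nabla^2F_\mu$. Differentiating $X_\mu F_\mu=0$, and using $X=X_\mu+\{f,\cdot\}$ and \eqref{flow}, we see that $|A|+|XA|$ is $O(1)$ in the first case and $O(\mu)$ in the second. By Gr\"onwall's inequality,
\[
\sup_t\|\nabla u(t)\|\lesssim|f|_{3/2+\eps}+\mu|f|_{1/2+\eps}\lesssim\mu^{-s-1/2+\eps}.
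\]
It follows that
\[
X_\mu u=-\{f,F_\mu\}-\{f,u\}=-\{f,F_\mu\}+O_{L^2}(\mu^{-s-\rho-3/2+\eps}).
\]
The flow $\Phi^\mu$ is symplectic and preserves $F_\mu$. Integrating along it gives, up to the same error,
\[
u(1)=\Big\{F_\mu(1),\int_0^1f(t,\Phi^\mu_{t,1}\,\cdot\,)\,dt\Big\}.
\]
Varying the equation $g^{-1}(p,p)=0$ shows that $f=-\frac12p^0k_\mu(\theta,\theta)$ plus a term quadratic in $k_\mu$. By \eqref{k_mu}, this term is $O(\mu^{-3-s-\rho})$ in $H^1$. Finally, $(1-\kappa)k_\mu$ decays rapidly in $\mu$ with all its derivatives, since $g$ is smooth near the support of $1-\kappa$.
\end{proof}

\section{Gauge invariance and the Weyl tensor}

Fix a small $\eps>0$, let $\lambda\to\infty$, and put $\mu=\lambda^{1-\eps}$. A quantity is negligible if it is $O(\lambda^{-N})$ for all $N$. A function depending on $\lambda$ is admissible if its derivatives of order $j$ are $O(\mu^j)$ for all $j\geq0$.

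We use the operators $\Op(q)=q(x,D/\lambda)$, where $|\p_x^\alpha\p_\eta^{\alpha'}q|\lesssim\mu^{|\alpha|}$, and likewise in the variable $z$. After the rescaling $x\mapsto\mu x$, these are standard semiclassical operators with the small parameter $\mu/\lambda=\lambda^{-\eps}$, see \cite[Chapter 4]{Z}. In particular, they are bounded on $L^2$ and closed under composition. A product of two whose symbols have separated supports is negligible, and an elliptic one has a microlocal parametrix.

Let $u$ be a family with polynomially bounded $L^2$ norm, and let $\eta\neq0$. We define $\ord_\lambda(u;x,\eta)$ to be the supremum of those $\sigma$ for which $\|\Op(q)u\|=O(\lambda^{-\sigma})$ with some fixed $q\in C_0^\infty$, $q(x,\eta)\ne0$. This agrees with $\ord$ if $u$ does not depend on $\lambda$, and it is infinite if $u$ is admissible. The operators above do not lower $\ord_\lambda$, and neither do differential operators in $D/\lambda$ with admissible coefficients. They preserve it where their principal symbol is uniformly injective.

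\begin{lemma}\label{lem_algebra}
Let $k$ be a complex symmetric 2-tensor at $x$. Then $k=cg+\eta\odot\omega$ for some scalar $c$ and covector $\omega$ in each of the following cases:
\begin{itemize}
\item[(i)] $\eta$ is spacelike, and $k(\theta,\theta)=0$ on an open arc of null directions $\theta$ with $\eta(\theta)=0$;
\item[(ii)] $\eta\neq0$ is spacelike or lightlike, and the principal symbol at $\eta$ of the linearization $DW(g)$ annihilates $k$.
\end{itemize}
\end{lemma}

Part (i) is essentially the computation in \cite[Section 9]{LOSU18}.

\begin{proof}
The complex null directions annihilated by $\eta$ form a conic. It is irreducible if $\eta$ is spacelike, and it consists of two distinct lines if $\eta$ is lightlike. If $k$ vanishes on this conic, then $k=cg$ on the kernel of $\eta$ for some $c$, which is the claim. In case (i), $k$ vanishes on an arc of an irreducible conic, and hence on all of it.

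In case (ii), take $\theta$ on the conic and not parallel to $\eta^\sharp$. The space $\theta^\perp$ is spanned by null vectors, so there is a null $v\perp\theta$ with $\eta(v)\ne0$. The Weyl and Riemann tensors agree on $(\theta,v,\theta,v)$. The symbol of the linearized Riemann tensor, applied to $k$, has the value $\pm\frac12\eta(v)^2k(\theta,\theta)$ there. Thus $k(\theta,\theta)=0$.
\end{proof}

For a vector field $Y$ and a function $c$, define
\[
\KK(Y,c)=\lambda^{-1}\mathcal L_Yg_\mu+cg_\mu,
\]
where $\mathcal L$ is the Lie derivative. Let $\KK^*$ be the Euclidean adjoint of $\KK$. The principal symbol of $\KK$ is injective for $\eta\neq0$, since $\eta\odot\omega$ has rank at most two. Its range consists of the tensors $cg_\mu+\eta\odot\omega$.

\begin{lemma}\label{lem_gauge}
Fix $(z,\zeta)$ and let $s_\eps=(1-\eps)(s+\rho)$. There is a polynomially bounded family $k$ with $L_\mu k=L_\mu k_\mu$ such that, at each source of $(z,\zeta)$,
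\[
\ord_\lambda\KK^*k=\infty,\qquad \min(\ord_\lambda k-2,\,s_\eps)=\min(\ord W,\,s_\eps).
\]
\end{lemma}

\begin{proof}
The sources lying over the singular support of $g$ form a compact set. Let $\Op(q)$ be a parametrix of $\KK^*\KK$ near this set, with $q$ compactly supported where $\kappa=1$. Define
\[
(Y,c)=\Op(q)\KK^*k_\mu,\qquad k=k_\mu-\KK(Y,c).
\]
Then $\KK^*k$ has infinite order on this set. At the other sources $k_\mu$, $k$ and $W$ all have infinite order. Along the rays of $g_\mu$ we have
\[
p^0(\mathcal L_Yg_\mu)(\theta,\theta)=2X_\mu(p(Y)),\qquad g_\mu(\theta,\theta)=0,
\]
and hence $L_\mu k=L_\mu k_\mu$.

The Weyl tensor is linear in $\p^2g$ and quadratic in $\p g$, with coefficients smooth in $g$. Taylor's formula and \eqref{k_mu} therefore give
\begin{equation}\label{weyl}
W(g)=W(g_\mu)+DW(g_\mu)k_\mu+O_{L^2}(\mu^{-2-s-\rho}).
\end{equation}
By its invariance under diffeomorphisms and conformal changes,
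\[
DW(g_\mu)\KK(Y,c)=\lambda^{-1}\mathcal L_YW(g_\mu).
\]
This is $O_{L^2}(\mu^{-2-s})$, because $W(g_\mu)$ is admissible and $\|Y\|+\lambda^{-1}\|\p Y\|\lesssim\|k_\mu\|$. As $\rho\le2$, the orders of $W(g)$ and $DW(g_\mu)k$ agree up to $s_\eps$. By Lemma \ref{lem_algebra}(ii), the pair $(\lambda^{-2}DW(g_\mu),\KK^*)$ has injective principal symbol at the sources. Hence $\ord_\lambda DW(g_\mu)k=\ord_\lambda k-2$ there.
\end{proof}

\section{Microlocality of the light ray transform}

We will use the following consequence of integration by parts. Let $A$ be supported in a fixed compact set, and let $\nu\ge1$. Suppose that $|\p^\alpha A|\lesssim\nu^{|\alpha|}$ and that, on $\supp A$, we have $|\nabla\phi|\gtrsim1$ and $|\p^\alpha\phi|\lesssim\nu^{|\alpha|-1}$ for $|\alpha|\ge1$. Then
\begin{equation}\label{nsp}
\int e^{i\Lambda\phi}A=O\big((\nu/\Lambda)^N\big)\qquad\text{for all }N.
\end{equation}

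Let $A(x,\xi)$ be admissible, with $t$ in a fixed compact subset of $(0,1)$ on its support. We write $L_Ak(z)=\int Ak\,dt$ for the weighted integral along the ray $\Phi^\mu_{t,1}z$, cut off to a compact set of $z$. The transform $L_\mu$ is of this form.

\begin{lemma}\label{lem_microlocal}
Let $q(z,\zeta)$ and $q'(x,\eta)$ be fixed symbols. Suppose that one of them is compactly supported away from the zero section, and that the other is constant outside a compact set. Suppose also that no point of $\supp q$ has a source in $\supp q'$ at which its ray lies in $\supp A$. Then $\Op(q)L_A\Op(q')$ is negligible on $L^2$.
\end{lemma}

\begin{proof}
The choice of quantization does not matter, so we quantize $q$ on the right. Let $\gamma_\mu(t,z)$ be the spacetime point of the ray. On the Fourier side, the kernel of the operator is a power of $\lambda$ times
\[
\iint e^{i\lambda(\eta\cdot\gamma_\mu(t,z)-\zeta\cdot z)}\,q(z,\zeta)\,A\,q'(\gamma_\mu(t,z),\eta)\,dt\,dz.
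\]
For the limiting flow $\Phi$, the phase is stationary exactly when $\eta(\theta)=0$ and $\zeta(t)=(\eta',0)$, that is, at a source. Since $\Phi^\mu\to\Phi$ in $C^1$, the gradient of the phase is bounded below for bounded $(\eta,\zeta)$ and large $\lambda$. Only one of $\eta$ and $\zeta$ can be large, and $\gamma_\mu$ is a submersion. Hence the gradient is $\gtrsim1+|\eta|+|\zeta|$ on the support. Now apply \eqref{flow} and \eqref{nsp} with $\nu=\mu$.
\end{proof}

\begin{lemma}\label{lem_upper}
Let $k$ be polynomially bounded, and let $\sigma$ be the minimum of $\ord_\lambda k$ over the sources of $(z,\zeta)$. Then $\ord_\lambda(L_\mu k;z,\zeta)\ge\sigma+1/2$.
\end{lemma}

\begin{proof}
Let $\sigma'<\sigma$. Choose $q'\in C_0^\infty$, supported in $\eta\neq0$ and equal to one near the sources, such that $\|\Op(q')k\|=O(\lambda^{-\sigma'})$. The sources of covectors near $(z,\zeta)$ lie near those of $(z,\zeta)$. By Lemma \ref{lem_microlocal}, $L_\mu\Op(1-q')k$ thus has infinite order at $(z,\zeta)$. Proposition \ref{prop_smoothing}, applied to $g_\mu$, gives for every $\eps'>0$
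\[
\|L_\mu\Op(q')k\|\lesssim\|\Op(q')k\|_{H^{-1/2+\eps'}}\lesssim\lambda^{-\sigma'-1/2+\eps'}.\qedhere
\]
\end{proof}

\section{Ellipticity of the normal operator}

\begin{lemma}\label{lem_lower}
In Lemma \ref{lem_upper}, suppose that $\sigma<\infty$ is attained at exactly one source $(x_1,\eta_1)$, and that this source is spacelike. Suppose also that $\kappa=1$ near $x_1$ and $\ord_\lambda(\KK^*k;x_1,\eta_1)=\infty$. Then $\ord_\lambda(L_\mu k;z,\zeta)=\sigma+1/2$.
\end{lemma}

\begin{proof}
Assume, to get a contradiction, that the order is larger. Let $\xi_1$ be the momentum of the ray at $x_1$. As $\eta_1$ is spacelike, $h_{\xi\xi}\eta_1'\ne0$ at $(x_1,\xi_1)$.

Let $k'=\psi_1(x)\psi_2(D/\lambda)k$, where the cutoffs $\psi_1,\psi_2$ equal one near $x_1,\eta_1$. We take their supports so small that
\begin{equation}\label{k_prime}
\|k'\|+\lambda^{-1}\|\p k'\|=O(\lambda^{-\sigma+1/8}).
\end{equation}
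Lemma \ref{lem_upper}, applied to $k-k'$, shows that $\ord_\lambda(L_\mu k';z,\zeta)>\sigma+1/2$.

Let $\chi(x,\xi)\ge0$ be a cutoff with $\chi(x_1,\xi_1)>0$. Define the normal operator $\mathcal N=L_A^*L_\mu$, where $A=-\chi p^0\theta\otimes\theta$. Split $L_\mu k'$ into a part microlocalized near $(z,\zeta)$ and the rest. To the first part we apply the adjoint of Proposition \ref{prop_smoothing}, and to the second the adjoint of Lemma \ref{lem_microlocal}. If $\supp\chi$ is small enough, this gives
\begin{equation}\label{N_order}
\ord_\lambda(\mathcal Nk';x_1,\eta_1)>\sigma+1.
\end{equation}

We now compute $\mathcal Nk'$. Denote by $(x(\Delta),\xi(\Delta))$ the ray of $g_\mu$ through $(x,\xi)$, at time $t+\Delta$. Since the flow preserves the measure,
\[
\mathcal Nk'(x)=\frac12\iint(\chi p^0\theta\otimes\theta)(x,\xi)\,\big(p^0k'(\theta,\theta)\big)(x(\Delta),\xi(\Delta))\,d\Delta\,d\xi.
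\]
Only small $\Delta$ occur here. Let $\ell=\lambda^{-3/4}$. We split the integral by $\varrho(\Delta/\ell)$, where $\varrho\in C_0^\infty(\R)$ equals one near zero.

Consider first $|\Delta|\gtrsim\ell$. Rescale time and space around $x$ by the factor $\Delta$. The rescaled Hamiltonian obeys the same bounds as $h_\mu$, with $\mu$ replaced by $\nu=1+\mu|\Delta|$. Hence \eqref{flow} gives
\[
|\Delta|^{-1}|\p_\xi^\alpha x(\Delta)|+|\p_\xi^\alpha\xi(\Delta)|\lesssim\nu^{|\alpha|-1},\qquad|\alpha|\ge1.
\]
Write $\psi_2(D/\lambda)k$ as a Fourier integral. The resulting phase $\eta\cdot x(\Delta)$ has the $\xi$-gradient $\Delta(h_{\xi\xi}\eta'+O(\Delta))$. This is of size $|\Delta|$ if the supports of the cutoffs were chosen small. We apply \eqref{nsp} in $\xi$, with $\Lambda=\lambda|\Delta|$. Since $\nu/\Lambda\lesssim\lambda^{-1/4}+\lambda^{-\eps}$, this part is negligible.

For $|\Delta|\lesssim\ell$, we replace $x(\Delta)$ by $x+\Delta\theta(x,\xi)$, and the weights by their values at $\Delta=0$. The two points differ by $O(\ell^2)$, and the maps of $x$ interpolating between them are $C^1$ close to the identity. By Minkowski's inequality and \eqref{k_prime}, the error in $L^2$ is
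\[
O\big(\ell^3\|\p k'\|+\ell^2\|k'\|\big)=O(\lambda^{-\sigma-9/8}).
\]
What remains is the operator with the symbol
\[
\frac12\int\chi\,(p^0)^2\,\theta^{\otimes4}\,\ell\,\widehat\varrho\big(-\lambda\ell\,\eta(\theta)\big)\,d\xi,
\]
applied to $k'$. For $\eta$ near $\supp\psi_2$ we may use $\eta(\theta)$ as one of the coordinates in $\xi$. As $\varrho=1$ near zero and $\lambda\ell=\lambda^{1/4}$, the symbol there equals $\lambda^{-1}n$ up to a negligible error, where
\[
n(x,\eta)=\pi\int\chi\,(p^0)^2\,\theta^{\otimes4}\,\delta(\eta(\theta))\,d\xi.
\]
Comparing with \eqref{N_order}, we get $\ord_\lambda(\Op(n)k';x_1,\eta_1)>\sigma$.

Suppose that the limit of $n(x_1,\eta_1)$ annihilates a tensor $v$. Pairing with $\bar v$ shows that $v(\theta,\theta)=0$ on an open arc of null directions annihilated by $\eta_1$. By Lemma \ref{lem_algebra}(i), $v$ is in the range of the symbol of $\KK$. Thus the pair $(\Op(n),\KK^*)$ has injective principal symbol at $(x_1,\eta_1)$. We conclude that $\ord_\lambda(k;x_1,\eta_1)>\sigma$, which is a contradiction.
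\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
The functions $R$ and $F(1)$ have the same order. Let $k$ be as in Lemma \ref{lem_gauge}. By Proposition \ref{prop_para},
\[
F(1)=F_\mu(1)+\{F_\mu(1),L_\mu k\}+O_{L^2}(\lambda^{-s-\rho-3/2+O(\eps)}).
\]
The first term is admissible, so it has infinite order. The operator $\lambda^{-1}\{F_\mu(1),\cdot\}$ has admissible coefficients, and its symbol converges to $i(a\cdot F_\xi-b\cdot F_y)$. Hence Lemmas \ref{lem_gauge} and \ref{lem_upper} show that the second term has order at least $\min(m,s_\eps)+3/2$ at $(z,\zeta)$. Letting $\eps\to0$ gives \eqref{main_ineq}.

Under the further assumptions, fix $\eps$ so small that $m<s_\eps$ and that the error term has order greater than $m+3/2$. By Lemma \ref{lem_gauge}, $k$ has order $m+2$ at the distinguished source, and a larger order at the other sources. Lemma \ref{lem_lower} shows that $L_\mu k$ has order exactly $m+5/2$. By \eqref{moving}, the bracket lowers this order by exactly one.
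\end{proof}

Corollary \ref{cor_visible} follows at once.

\begin{proof}[Proof of Corollary \ref{cor_smooth}]
Suppose that $u-1\in H^{2+s}$, which holds for $s=0$. By Corollary \ref{cor_visible}, $W$ has order at least $s+\rho$ at each point of $\WF(u)$. We apply \eqref{weyl} directly to $g$, for which $k_\mu=-(u-u_\mu)dt^2$. Since $dt^2(\theta,\theta)=1$, Lemma \ref{lem_algebra}(ii) shows that the symbol of $DW$ does not annihilate $dt^2$. Hence $u$ has order at least $2+s+\rho$ on $\WF(u)$, and so $u-1\in H^{2+s+\rho/2}$. The claim follows by induction.
\end{proof}

\section{Ghost singularities}

In this section we prove Theorem \ref{th_ghost}. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and let
\[
\phi=t+y^1-y^3,\qquad\eta=d\phi.
\]
Choose $0\le\chi\in C_0^\infty(0,1)$ that vanishes near $1/2$ and is positive at $1/4$ and $3/4$. Let $\psi\geq0$ be a cutoff in the unit ball of $\R^3$ that equals one near the origin. Define $g=-c^2dt^2+dy^2$, where
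\[
c=1+\sum_{j\ge j_0}\delta_j\,\chi(t)\,\psi\big(j^3(y-te_3-e_2/j)\big)\cos(\lambda_j\phi),
\]
$\lambda_j=2^j$ and $\delta_j=j^{-1}\lambda_j^{-2-\rho}$. For large $j_0$ the terms have disjoint supports. Their norms are $O(j^{-1})$ in $C^{2+\rho}$ and $O(j^{-11/2})$ in $H^{2+\rho}$. Thus \eqref{reg} holds with $s=\rho$, and $g$ is as close to $g_M$ as we like.

On the line $\gamma(t)=(t,te_3)$, the function $c-1$ vanishes together with its first two derivatives. Hence $\gamma$ is a light ray, with $\xi=e_3$, and its Jacobi equations are the flat ones. The covector $\eta$ at $x=\gamma(1/2)$ is therefore visible at some $(z,\zeta)$, and $g$ is flat near $x$. By \eqref{main_ineq}, it remains to show that $\ord(F(1);z,\zeta)\le2\rho+3/2$.

Fix a large $j$, and write $\lambda=\lambda_j$, $\delta=\delta_j$. We use the symplectic coordinates $(y_0,\xi)$, where $y_0=y-t\xi/|\xi|$. In them
\[
\phi=\Theta_t:=\eta'\cdot y_0+tr,\qquad r=1+\eta'\cdot\xi/|\xi|,
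\]
and $\{\Theta_t,\Theta_{t'}\}=(t-t')|\Pi\eta'|^2/|\xi|$. Let
\[
A_j=\psi\big(j^4(y_0-e_2/j)\big)\,\psi\big(j^4(\xi-e_3)\big).
\]
Rays ending in $\supp A_j$ are deflected by $O(\delta\lambda)$. They stay in the part of the $j$th tube where the cutoff $\psi$ in $c$ equals one. On $\supp A_j$ we may therefore compute $F(1)$ from
\[
\p_tF+\{f,F\}=0,\qquad f=\delta\chi(t)|\xi|\cos\lambda\Theta_t,\qquad F(0)=|\xi|.
\]
Put $u_0=|\xi|$ and $u_{l+1}=-\int_0^t\{f,u_l\}$. Then
\begin{align*}
u_1(t)&=-\delta\lambda\,(\xi\cdot\eta')\int_0^t\chi(t')\sin\lambda\Theta_{t'}\,dt',\\
u_2(1)&=-\delta^2\lambda^3(\xi\cdot\eta')|\Pi\eta'|^2\iint_{t'<t}(t-t')\chi(t)\chi(t')\sin\lambda\Theta_t\cos\lambda\Theta_{t'}\,dt'dt\\
&\qquad+O(\delta^2\lambda^2).
\end{align*}
The remainder $F-u_0-u_1-u_2$ solves the transport equation with the right-hand side $-\{f,u_2\}$, so it is $O(\delta^3\lambda^5)$ uniformly.

Let $0\le\varrho\in C_0^\infty(\R)$ satisfy $\varrho(1/2)>0$, and define the test function
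\[
w_j=A_j\int\varrho(\tau)e^{2i\lambda\Theta_\tau}d\tau=A_j\,e^{2i\lambda\eta'\cdot y_0}\,\widehat\varrho(-2\lambda r).
\]
The gradient of $r$ does not vanish at $\xi=e_3$, so $\|w_j\|_{L^1}\lesssim\lambda^{-1}$ and $\|w_j\|\lesssim\lambda^{-1/2}$. We have $d\Theta_{1/2}=\zeta$ at $z$. Hence, if $\supp\varrho$ is small, $w_j$ is microlocalized at frequency $2\lambda$ in any prescribed neighborhood of $(z,\zeta)$. It follows that
\begin{equation}\label{test}
\ord(F(1);z,\zeta)>\sigma\quad\text{implies}\quad|(F(1),w_j)|\lesssim\lambda^{-\sigma-1/2}.
\end{equation}

Let us compute this inner product. The two error terms contribute $O(\delta^2\lambda^2(\lambda^{-1}+\lambda^{-\rho}))$. Integration by parts in $y_0$ shows that, among the explicit terms, only the one containing $e^{i\lambda(\Theta_t+\Theta_{t'})}$ is not negligible. In that term we integrate first in $r$, and use the Fourier inversion formula. Up to a nonzero constant and an error $O(\delta^2\lambda)$, the result is
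\[
\delta^2\lambda^2\int_{\{r=0\}}\frac{A_j\,(\xi\cdot\eta')|\Pi\eta'|^2}{|\nabla r|}\ \cdot\ \iint_{t'<t}(t-t')\chi(t)\chi(t')\,\varrho\Big(\frac{t+t'}2\Big)dt'dt.
\]
The first integral has size $j^{-20}$, and the second is positive. Thus $|(F(1),w_j)|\gtrsim j^{-22}\lambda^{-2-2\rho}$ for large $j$. Now \eqref{test} gives $\sigma\le2\rho+3/2$, and Theorem \ref{th_ghost} is proved.

\section{Strings of zero width}

In this section we prove Theorem \ref{th_string}. Write covectors as $\varpi\cdot dw+p_rdr+rJd\varphi$. By \eqref{cone}, the geodesic Hamiltonian has the form
\[
H=\tfrac12\big(g_S^{-1}(\varpi,\varpi)+p_r^2+J^2/\beta^2\big)+rQ',
\]
where $Q'$ is smooth in $(w,r,\varphi,\varpi,p_r,J)$ up to $r=0$. After multiplying the Hamiltonian vector field by $r$, the equations become
\begin{gather*}
w'=rH_\varpi,\qquad\varpi'=-rH_w,\qquad r'=rH_{p_r},\qquad\varphi'=H_J,\\
p_r'=JH_J-rH_r,\qquad J'=-H_\varphi-JH_{p_r}.
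\end{gather*}
This vector field is smooth and tangent to $r=0$, and we extend it smoothly to $r<0$. Let $P=(-g_S^{-1}(\varpi,\varpi))^{1/2}$. Within $H=0$, and for $(w,\varpi)$ near $(w_0,\varpi_0)$, the field vanishes on the two manifolds
\[
\Lambda_\pm=\{r=J=0,\ p_r=\pm P\},
\]
which are parametrized by $(w,\varpi,\varphi)$. The normal eigenvalues of its linearization are $p_r$ and $-p_r$.

We use the stable manifold theorem for manifolds of equilibria \cite{F}. If the normal eigenvalues are off the imaginary axis, then there are smooth local stable and unstable manifolds, smoothly fibered by the orbits converging to the individual equilibria. In our case each fiber is one-dimensional. The unstable fibers of $\Lambda_+$ in $r>0$ are the outgoing rays, and the stable fibers of $\Lambda_-$ in $r>0$ are the incoming rays.

The outgoing rays give a smooth hypersurface $Z\subset T^*\UU$, parametrized by $(w,\varpi,\varphi)$. The symplectic form is invariant along the rays, and it restricts to $d\varpi\wedge dw$ on $\Lambda_+$. Hence the characteristics of $Z$ are the circles on which only $\varphi$ varies.

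The stable fibers of $\Lambda_+$ lie in $r=0$, where $w$ and $\varpi$ are constant. Setting $p_r=-P\cos\alpha$ and $J=\beta P\sin\alpha$ there, we find
\[
\alpha'=P\sin\alpha,\qquad\varphi'=\alpha'/\beta.
\]
Thus the point of $\Lambda_+$ with the angle $\varphi$ is reached by two orbits, one for each sign of $J$. They start at the points of $\Lambda_-$ with the angles $\varphi\mp\pi/\beta$.

Let $z\to z(\varphi)$ from one side of $Z$, and follow the ray of $z$ backward. It enters a $\delta$-neighborhood of $\Lambda_+$ near the unstable manifold, and leaves it near the half of the stable manifold that corresponds to this side. During the passage, the stable and unstable coordinates grow and decay exponentially, and they bound the speed of $(w,\varpi,\varphi)$. These variables therefore change by $O(\delta)$ only. The same applies to the subsequent passage near $\Lambda_-$, after which the ray is near the stable manifold of $\Lambda_-$ in $r>0$.

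As $\delta$ is arbitrary, the ray converges to the union of three orbits: the outgoing ray, one of the two orbits in $r=0$, and the incoming ray with the angle $\varphi\mp\pi/\beta$. The ray of $z$ itself stays in $r>0$. This proves the smoothness of $F(1,\cdot)$ outside $Z$ and the formula for $F_\pm$.

Under the further assumptions, $F(1,\cdot)$ jumps across $Z$ at all but finitely many points of the curve $z(\cdot)$. The curve is thus the closure of characteristic arcs of the discontinuity set of the data. The map $T(\varphi)=\varphi+2\pi/\beta$ satisfies $F_+=F_-\circ T$.

If $\tilde T$ is another such homeomorphism, then $\tilde T\circ T^{-1}$ preserves $F_-$, and so it fixes the maximum point of $F_-$. Suppose that it is not the identity, and consider an arc complementary to its fixed point set. All orbits in this arc converge to the same endpoint, so $F_-$ is constant on the arc. This contradicts the assumption on $G'$, and hence $\tilde T=T$. The rotation number of $T$ does not depend on the parametrization of the curve, apart from its sign, and it equals $1/\beta-1\in(0,1/2)$ modulo $1$. It therefore determines $\beta$, and the proof is complete.

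\end{document}
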